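\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PV}{\operatorname{PV}}

\begin{document}

\title[Mock modular forms and sums of four squares]{Integral mock modular forms from sums of four squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Schwagenscheidt proved that the unary theta functions of weights $\frac32$ and $\frac12$ are shadows of mock modular forms whose denominators are bounded independently of the index. We give a short, self-contained proof with smaller constants. One closed formula in Jacobi's theta functions covers both weights and all indices.
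\end{abstract}

\maketitle

\section{Introduction}

Since the thesis of Zwegers \cite{Zw}, Ramanujan's mock theta functions have been understood as holomorphic parts of harmonic Maass forms. Such a holomorphic part is known as a mock modular form, and its shadow is the image of the Maass form under the operator $\xi_k$ of Bruinier and Funke \cite{BF}. Ramanujan's examples have unary theta functions as shadows, and they have integral coefficients. One may ask how close to integrality one can come for an arbitrary unary theta shadow.

Bruinier and Schwagenscheidt \cite{BS} obtained rational coefficients by means of theta lifts. The meromorphic Jacobi forms of Dabholkar, Murthy and Zagier \cite[(9.2)]{DMZ} give an explicit denominator, which is exponential in the index. A uniform bound was found by Li and Schwagenscheidt \cite{LS}. They evaluate regularized theta lifts on lattices of signatures $(1,4)$ and $(1,24)$ and apply Serre duality, which yields a bound linear in the index. They then remove the dependence on the index by combining this bound with the exponential one and with identities between Hecke-type operators. More recently, Jin and Jo \cite[Theorem 4.1]{JJ} determined the least possible denominator for the particular shadows of weight $\frac12$ attached to $k$-ranks of partitions, using Gritsenko's integral weak Jacobi forms \cite{Gr}.

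The purpose of this note is to prove the theorem of \cite{LS} directly. Let $N \in \Nb$ and $\nu \in \{0,1\}$, write $\ef_h$ for the standard basis of $\Cb[\Zb/2N\Zb]$, and put
\[
\theta_N(\tau;\nu) := \sum_{h \bmod 2N} \theta_{N,h}(\tau;\nu)\,\ef_h, \qquad
\theta_{N,h}(\tau;\nu) := \sum_{n \equiv h \, (2N)} n^\nu q^{n^2/4N},
\]
where $q = e^{2\pi i\tau}$ and $0^0 = 1$. This function has weight $\nu + \frac12$ for the Weil representation $\rho_N$.

\begin{thm}\label{thm:main}
Let $N \in \Nb$.
\begin{enumerate}
\item The function $\frac{1}{\sqrt N}\theta_N(\tau;1)$ is the shadow of a mock modular form $\widetilde\theta_N^+(\tau;1)$ of weight $\frac12$ for $\overline\rho_N$ whose Fourier coefficients lie in $\frac{1}{24}\Zb$.
\item The function $\frac{\sqrt N}{2\pi}\theta_N(\tau;0)$ is the shadow of a mock modular form $\widetilde\theta_N^+(\tau;0)$ of weight $\frac32$ for $\overline\rho_N$ whose Fourier coefficients lie in $\frac{1}{12}\Zb$.
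\end{enumerate}
\end{thm}

\begin{rmk}
Theorem 1.1 of \cite{LS} is this statement with the denominators $24\gcd(N,4)$ and $144\gcd(N,4)$ in place of $24$ and $12$. It is therefore contained in Theorem~\ref{thm:main}.
\end{rmk}

\begin{rmk}
Neither theorem restricts the principal part. Our forms involve no power of $q$ below $q^{-1/2}$, whatever $N$ is (Proposition~\ref{prop:pole}). We do not claim the exponent $-\frac16$ mentioned in \cite[Remark 1.2]{LS}. That exponent comes from the lift of signature $(1,4)$, before it is combined with other forms to make the denominator uniform.
\end{rmk}

The idea of the proof is as follows. Let $t_1, \dots, t_4$ be Jacobi's theta functions, scaled so that $t_1(z) \sim 2\pi i z$ at the origin and $t_2(0) = t_3(0) = t_4(0) = 1$. For an integer $m \ge 0$, write $2m+1 = r_1^2 + r_2^2 + r_3^2 + r_4^2$ by Lagrange's theorem, and set
\begin{equation}\label{eq:Phi}
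\Phi_m(\tau,z) := 8 \sum_{j=2}^{4} \frac{t_j(r_1z)\,t_j(r_2z)\,t_j(r_3z)\,t_j(r_4z)}{t_j(z)}.
\end{equation}
This is a weak Jacobi form of weight $0$ and index $m$ with integral coefficients, and its value at $z = 0$ is $24$ for every $m$. We read off $\widetilde\theta_N^+(\tau;\nu)$ from the Fourier coefficients of
\begin{equation}\label{eq:phi}
\varphi_{N,\nu}(\tau,z) := \frac{t_1(2z)^\nu}{t_1(z)^2}\,\Phi_{N+1-2\nu}(\tau,z),
\end{equation}
and the only denominator arises from normalizing the pole at $z=0$. Apart from Lagrange's theorem, the proof needs just the residue theorem and the classical formulas for theta functions.

Several ingredients are borrowed. The shape of \eqref{eq:phi} is that of \cite[(9.2)]{DMZ}, where the role of $\Phi_m$ is played by a form with value $12^m$ at the origin. Inserting a form with a small value at the origin is also the method of Jin and Jo for their family. The passage from meromorphic Jacobi forms to mock modular forms is due to Zwegers \cite[Chapter 3]{Zw} and to Dabholkar, Murthy and Zagier \cite[Section 8]{DMZ}; we include a direct proof of the case we need. Summing over the three even theta functions is a standard device (see \cite[(2.7)]{Gr} and \cite{GW}), and $\Phi_1$ is the usual expression for the elliptic genus of a K3 surface. Lagrange's theorem appears in \cite{LS} too, where it supplies an isotropic vector. Our contribution is the choice \eqref{eq:Phi}, which gives the uniform bound in one step.

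Section~\ref{sec:prelim} fixes notation and lists the classical facts that we use. In Section~\ref{sec:integral} we compute a theta integral over the torus $\Cb/(\Zb\tau+\Zb)$, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:examples}, which the proof does not depend on, contains two examples and the bound for the principal part.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\tau = u+iv \in \Hb$, $z = x+iy \in \Cb$ and $\Lambda := \Zb\tau+\Zb$. We write $\ebf(w) := e^{2\pi i w}$, $q^a := \ebf(a\tau)$ and $\zeta^a := \ebf(az)$. Powers of $\tau$ are principal values, and congruences are modulo $2N$.

\subsection{Harmonic Maass forms for the Weil representation}

Let $k \in \{\frac12,\frac32\}$ and $\xi_k F := 2iv^k\,\overline{\partial F/\partial\overline\tau}$. A smooth function $F = \sum_{h \bmod 2N} F_h\ef_h$ on $\Hb$ is a harmonic Maass form of weight $k$ for $\overline\rho_N$ if $\xi_kF$ is holomorphic, $F = O(e^{Cv})$ for some $C$ as $v \to \infty$, and
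\begin{equation}\label{eq:weil}
F_h(\tau+1) = \ebf\Big({-\frac{h^2}{4N}}\Big)F_h(\tau), \qquad
F_h\Big({-\frac1\tau}\Big) = \tau^k\,\frac{\ebf(1/8)}{\sqrt{2N}} \sum_{l \bmod 2N} \ebf\Big(\frac{hl}{2N}\Big)F_l(\tau).
\end{equation}
If the shadow $\xi_kF$ is bounded as $v\to\infty$, then $F$ is uniquely the sum of a $q$-series $F^+$, its holomorphic part, and a series in $v^{1-k}$ and the functions
\begin{equation}\label{eq:W}
W_{k,n}(\tau) := q^{-n^2/4N}\int_v^\infty e^{-\pi n^2w/N}\,w^{-k}\,dw
\end{equation}
with $n \neq 0$ (see \cite[Section 3]{BF}). For $k = \frac32$ we also allow $n=0$ in \eqref{eq:W}, which gives $2v^{1-k}$. Differentiation shows that
\begin{equation}\label{eq:xiW}
\xi_kW_{k,n} = -q^{n^2/4N}.
\end{equation}

\subsection{Jacobi's theta functions}\label{subsec:theta}

For integers $\kappa$ and $m$, we say that a meromorphic function $\varphi$ on $\Hb\times\Cb$ has \emph{weight $\kappa$ and index $m$} if
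\begin{gather}
\varphi(\tau,z+\lambda\tau+\mu) = q^{-m\lambda^2}\zeta^{-2m\lambda}\varphi(\tau,z) \qquad (\lambda,\mu\in\Zb), \label{eq:ell}\\
\varphi(\tau+1,z) = \varphi(\tau,z), \qquad
\varphi(-1/\tau,z/\tau) = \tau^\kappa\,\ebf(mz^2/\tau)\,\varphi(\tau,z). \label{eq:mod}
\end{gather}
The series $\vartheta_h(\tau,z) := \sum_{n\equiv h} q^{n^2/4N}\zeta^n$ satisfies \eqref{eq:ell} with $m=N$, and Poisson summation gives (see \cite[\S5]{EZ})
\begin{equation}\label{eq:thetaS}
\vartheta_h\Big({-\frac1\tau},\frac z\tau\Big) = \tau^{1/2}\,\ebf\Big(\frac{Nz^2}{\tau}\Big)\frac{\ebf(-1/8)}{\sqrt{2N}}\sum_{l \bmod 2N}\ebf\Big({-\frac{hl}{2N}}\Big)\vartheta_l(\tau,z).
\end{equation}

With $P(w) := (1+w\zeta)(1+w\zeta^{-1})(1+w)^{-2}$, define $t_j(z) = t_j(\tau,z)$ by
\begin{equation}\label{eq:products}
\begin{aligned}
t_1 &:= (\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}P(-q^n), &\qquad t_3 &:= \prod_{n\ge1}P(q^{n-1/2}),\\
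t_2 &:= \tfrac12(\zeta^{1/2}+\zeta^{-1/2})\prod_{n\ge1}P(q^n), & t_4 &:= \prod_{n\ge1}P(-q^{n-1/2}).
\end{aligned}
\end{equation}
By the triple product identity, these are Jacobi's four theta functions up to factors depending only on $\tau$. In this normalization their classical properties \cite[Chapter XXI]{WW} read as follows.
\begin{enumerate}
\item[(a)] The function $t_1$ is odd in $z$, with $t_1(z) = 2\pi iz+O(z^3)$. The functions $t_2,t_3,t_4$ are even, with value $1$ at $z=0$.
\item[(b)] The zeros of $t_1,t_2,t_3,t_4$ are simple and form the cosets $\Lambda$, $\frac12+\Lambda$, $\frac{1+\tau}2+\Lambda$, $\frac\tau2+\Lambda$.
\item[(c)] For $\lambda,\mu\in\Zb$ we have $t_j(z+\lambda\tau+\mu) = \epsilon_j\,q^{-\lambda^2/2}\zeta^{-\lambda}t_j(z)$, where $\epsilon_1,\dots,\epsilon_4$ are $(-1)^{\lambda+\mu}$, $(-1)^\mu$, $1$, $(-1)^\lambda$.
\item[(d)] The substitution $\tau\mapsto\tau+1$ sends $(t_1,t_2,t_3,t_4)$ to $(t_1,t_2,t_4,t_3)$, and the substitution $(\tau,z)\mapsto(-1/\tau,z/\tau)$ sends it to $\ebf(z^2/2\tau)\cdot(\tau^{-1}t_1,t_4,t_3,t_2)$.
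\end{enumerate}
Call a function \emph{integral} if, for $|q|^{1/2}<|\zeta|<1$, it is the sum of an absolutely convergent series in $\Zb((\zeta^{1/2}))[[q^{1/2}]]$. Integral functions form a ring. Expanding the products \eqref{eq:products} and their reciprocals by geometric series gives one more property.
\begin{enumerate}
\item[(e)] If $t$ is one of $t_1,\,2t_2,\,t_3,\,t_4$, then $1/t(z)$ and all $t(rz)$ with $r\in\Zb$ are integral.
\end{enumerate}

\section{Theta integrals}\label{sec:integral}

The following proposition is a special case of the results of \cite[Chapter 3]{Zw} and \cite[Section 8]{DMZ}. We prove it by integrating $\varphi$ against $\overline{\vartheta_h}$ over $\Cb/\Lambda$. For holomorphic $\varphi$, this is the classical way to extract the coefficients of the theta decomposition by orthogonality (compare \cite[\S5]{EZ}). Put $c_1 := 1/\sqrt N$ and $c_0 := \sqrt N/2\pi$.

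\begin{prop}\label{prop:mock}
Let $\varphi$ have weight $2-\nu$ and index $N$, and be holomorphic for $z\notin\Lambda$. Suppose that
\[
\varphi(\tau,z) = \frac{2d}{(2\pi iz)^{2-\nu}}+O(1) \quad (z\to0), \qquad\quad
\varphi(\tau,z) = \sum_{n\in\Zb}a_n(\tau)\zeta^n \quad (0<y<v),
\]
where $d$ is a real constant and each $a_n$ is a power series in $q$. Then
\begin{equation}\label{eq:Fplus}
F^+(\tau) := \nu d\,\ef_0+\sum_{-2N<h\le0}q^{-h^2/4N}a_h(\tau)\,\ef_h
\end{equation}
is a mock modular form of weight $\frac32-\nu$ for $\overline\rho_N$ with shadow $d\,c_\nu\,\theta_N(\tau;\nu)$.
\end{prop}

\begin{proof}
Let $-2N<h\le0$. By \eqref{eq:ell}, the function $G_h := \varphi\,\overline{\vartheta_h}\,e^{-4\pi Ny^2/v}$ is $\Lambda$-periodic in $z$. Define
\begin{equation}\label{eq:F}
F_h(\tau) := 2\sqrt{N/v}\;\PV\!\int_{\Cb/\Lambda}G_h(\tau,z)\,dx\,dy,
\end{equation}
where $\PV$ means that we remove the disc $|z|<\varepsilon$ and let $\varepsilon\to0$. We will show that $F = \sum_h F_h\ef_h$ is a harmonic Maass form with the required holomorphic part and shadow.

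\smallskip
\emph{Convergence.} Near the origin we have $G_h = C_hz^{-2}+O(|z|^{-1})$, where
\[
C_h = -(1-\nu)\,\frac{d}{2\pi^2}\,\overline{\theta_{N,h}(\tau;0)}.
\]
The error term is absolutely integrable. Integrating $z^{-2}$ over the disc $|z|<\varepsilon$, first in $x$ and then in $y$, gives $-2\varepsilon^{-2}\int_{-\varepsilon}^{\varepsilon}\sqrt{\varepsilon^2-y^2}\,dy = -\pi$. Hence, on the fundamental domain $|x|\le\frac12$, $|y|\le\frac v2$, the principal value exists and equals the iterated integral plus $\pi C_h$. By periodicity,
\begin{equation}\label{eq:FI}
F_h = I_h-(1-\nu)\frac{d\sqrt N}{\pi\sqrt v}\,\overline{\theta_{N,h}(\tau;0)}, \qquad
I_h := 2\sqrt{N/v}\int_0^v\Big(\int_0^1G_h\,dx\Big)dy.
\end{equation}

\smallskip
\emph{Modularity.} Replacing $\tau$ by $\tau+1$ preserves $\Lambda$ and multiplies $G_h$ by $\ebf(-h^2/4N)$. The substitution $(\tau,z)\mapsto(-1/\tau,z/\tau)$ turns $y^2/v$ into $y^2/v-\operatorname{Im}(z^2/\tau)$, so \eqref{eq:mod} and \eqref{eq:thetaS} give
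\[
G_h\Big({-\frac1\tau},\frac z\tau\Big) = \tau^{3/2-\nu}\,|\tau|\,\frac{\ebf(1/8)}{\sqrt{2N}}\sum_{l\bmod 2N}\ebf\Big(\frac{hl}{2N}\Big)G_l(\tau,z).
\]
This substitution identifies the two tori, maps discs about $0$ to discs about $0$, and divides $v^{-1/2}dx\,dy$ by $|\tau|$. Therefore $F$ satisfies \eqref{eq:weil} with $k=\frac32-\nu$.

\smallskip
\emph{Fourier expansion.} Put $b_n := q^{-n^2/4N}a_n$. For $0<y<v$ we have
\[
\int_0^1G_h\,dx = \sum_{n\equiv h}b_n\,e^{-\pi n^2v/N-4\pi ny-4\pi Ny^2/v} = \sum_{n\equiv h}b_n\,e^{-\pi v(n+2Ny/v)^2/N}.
\]
Let $\gamma$ be the probability measure $\sqrt{v/N}\,e^{-\pi vs^2/N}ds$ on $\Rb$. The substitution $s=n+2Ny/v$ yields
\begin{equation}\label{eq:average}
I_h = \sum_{n\equiv h}b_n\,\gamma\big([n,n+2N]\big).
\end{equation}
In the strip $-v<y<0$ we can expand $\varphi(\tau,z) = q^N\zeta^{2N}\varphi(\tau,z+\tau)$, and we find that the coefficient of $\zeta^n$ there is $q^{n^2/4N}b_{n-2N}$. By the residue theorem, this coefficient equals $a_n$ plus $2\pi i\operatorname{Res}_{z=0}(\varphi\,\zeta^{-n}) = 2d(-n)^{1-\nu}$. Thus
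\[
J_n := b_n-b_{n-2N} = -2d\,(-n)^{1-\nu}q^{-n^2/4N}.
\]
For $n\equiv h$ we have $b_n = b_h+\sum_{0<l\le n}J_l-\sum_{n<l\le0}J_l$, with $l\equiv h$ in both sums. Inserting this into \eqref{eq:average} gives
\begin{equation}\label{eq:parts}
I_h = b_h+\sum_{\substack{n\equiv h\\ n>0}}J_n\beta_n-\sum_{\substack{n\equiv h\\ n\le0}}J_n\beta_n, \qquad
\beta_n := \gamma\big([\,|n|,\infty)\big).
\end{equation}
Since $\beta_n\le e^{-\pi n^2v/N}$ and $|q^{-n^2/4N}| = e^{\pi n^2v/2N}$, the series $\sum|J_n|\beta_n$ converges. This justifies both the rearrangement and the termwise integration in \eqref{eq:average}.

The term $n=0$ of \eqref{eq:parts} occurs only for $h=0$, and it contributes $-J_0/2 = \nu d$. For $n\ne0$, the substitution $vs^2=n^2w$ shows that
\[
2\sgn(n)\,\beta_n\,q^{-n^2/4N} = c_1\,n\,W_{1/2,n}.
\]
Together with an integration by parts in \eqref{eq:W}, this gives
\[
\frac{\sqrt N}{\pi\sqrt v}\,\overline{q^{n^2/4N}}-2|n|\,\beta_n\,q^{-n^2/4N} = c_0\,W_{3/2,n},
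\]
which also holds for $n=0$. We substitute \eqref{eq:parts} into \eqref{eq:FI}, and use the first identity if $\nu=1$ and the second if $\nu=0$. The result is
\[
F = F^+-d\,c_\nu\sum_{n\in\Zb}n^\nu\,W_{3/2-\nu,n}\,\ef_n,
\]
where $n=0$ is omitted if $\nu=1$. Hence $F$ is smooth and grows at most exponentially, and \eqref{eq:xiW} gives $\xi_{3/2-\nu}F = d\,c_\nu\,\theta_N(\tau;\nu)$. So $F$ is a harmonic Maass form, and its holomorphic part is $F^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All of the arithmetic is in the following lemma.

\begin{lemma}\label{lem:Phi}
For every $m\ge0$, the function $\Phi_m$ in \eqref{eq:Phi} is holomorphic on $\Hb\times\Cb$, has weight $0$ and index $m$, is integral, and satisfies $\Phi_m(\tau,z) = 24+O(z^2)$.
\end{lemma}

\begin{proof}
Since $\sum r_i^2=2m+1$, some $r_i$ is odd. Multiplication by an odd integer maps each of the cosets in (b) into itself. So $t_j(r_iz)/t_j(z)$ is holomorphic for this $i$, and hence so is $\Phi_m$.

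By (c), the translation $z\mapsto z+\lambda\tau+\mu$ multiplies the $j$th summand of \eqref{eq:Phi} by
\[
\epsilon_j^{\,r_1+r_2+r_3+r_4-1}\big(q^{-\lambda^2/2}\zeta^{-\lambda}\big)^{r_1^2+r_2^2+r_3^2+r_4^2-1} = q^{-m\lambda^2}\zeta^{-2m\lambda},
\]
because $\sum r_i$ is odd. By (d), the two substitutions in \eqref{eq:mod} permute the three summands, the second one up to the common factor $\ebf(mz^2/\tau)$. Thus $\Phi_m$ has weight $0$ and index $m$.

The summands with $j=3,4$ are integral by (e). So is $8$ times the summand with $j=2$, since it equals $(2t_2(z))^{-1}\prod_{i=1}^4 2t_2(r_iz)$. Finally, each of the three summands is $1+O(z^2)$ by (a).
\end{proof}

Now let $m=N+1-2\nu\ge0$. By (a)--(e), the quotient $t_1(2z)^\nu/t_1(z)^2$ has weight $2-\nu$ and index $2\nu-1$, is holomorphic for $z\notin\Lambda$, is integral, and equals $2^\nu(2\pi iz)^{\nu-2}(1+O(z^2))$. By Lemma~\ref{lem:Phi}, the function $\varphi_{N,\nu}$ in \eqref{eq:phi} therefore has weight $2-\nu$ and index $N$, is holomorphic for $z\notin\Lambda$, is integral, and satisfies
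\[
\varphi_{N,\nu}(\tau,z) = \frac{2d}{(2\pi iz)^{2-\nu}}+O(1), \qquad d := 12\cdot2^\nu.
\]
Its Fourier coefficients $a_n$ in the strip $0<y<v$ can be computed in the smaller strip $0<y<v/2$, so they lie in $\Zb[[q^{1/2}]]$. They are invariant under $\tau\mapsto\tau+1$, so they lie in $\Zb[[q]]$. Proposition~\ref{prop:mock} now shows that the series $F^+$ in \eqref{eq:Fplus}, which has integer coefficients, is a mock modular form of weight $\frac32-\nu$ with shadow $d\,c_\nu\,\theta_N(\tau;\nu)$. Taking $\widetilde\theta_N^+(\tau;\nu) := F^+/d$ proves both parts of Theorem~\ref{thm:main}. \qed

\begin{rmk}
If one is willing to quote more, the constants can be lowered. For each $m\ge1$, Gritsenko \cite[Theorem 1.9]{Gr} constructs by induction a weak Jacobi form of weight $0$ and index $m$ with integral coefficients and value $12/\gcd(12,m)$ at $z=0$. These are the forms used in \cite{JJ}. Putting them in place of $\Phi_m$, and $1$ in place of $\Phi_0$, the argument above gives the denominators $12/\gcd(12,N-1)$ in weight $\frac12$ and $6/\gcd(6,N+1)$ in weight $\frac32$.
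\end{rmk}

\section{Explicit examples and principal parts}\label{sec:examples}

\subsection{Examples in weights $\frac12$ and $\frac32$}

Two familiar cases provide a check on the normalizations.

\begin{exmp}
Let $N=2$ and $\nu=1$. From $3=1^2+1^2+1^2+0^2$ we get $\Phi_1 = 8\sum_{j=2}^4t_j(z)^2$ and
\[
\varphi_{2,1} = 2\,\frac{\zeta+1}{\zeta-1}\,(\zeta+10+\zeta^{-1})-2(\zeta^3+45\zeta-45\zeta^{-1}-\zeta^{-3})\,q+\cdots.
\]
Hence $\widetilde\theta_2^+(\tau;1) = \frac1{12}q^{-1/8}(1-45q+\cdots)(\ef_1-\ef_{-1})$. Up to a scalar, these are the first terms of the mock modular form of Mathieu moonshine (see \cite{DMZ} and the introduction of \cite{LS}).
\end{exmp}

\begin{exmp}
Let $N=1$ and $\nu=0$. From $5=1^2+2^2+0^2+0^2$ we get $\Phi_2 = 8\sum_{j=2}^4t_j(2z)$ and
\[
\varphi_{1,0} = 4\,\frac{\zeta+4+\zeta^{-1}}{\zeta-2+\zeta^{-1}}+4(\zeta^2-4\zeta-6-4\zeta^{-1}+\zeta^{-2})\,q+\cdots.
\]
Hence $\widetilde\theta_1^+(\tau;0) = -4\big({-\frac1{12}}\ef_0+\frac13q^{3/4}\ef_1+\frac12q\,\ef_0+\cdots\big)$. The coefficients in parentheses are the Hurwitz class numbers $H(0)$, $H(3)$, $H(4)$. This agrees with Zagier's theorem \cite{Za} that their generating series has shadow $-\frac1{8\pi}\theta_1(\tau;0)$.
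\end{exmp}

\subsection{The principal part}

The number of factors in \eqref{eq:Phi} does not grow with $m$, and this keeps the order of the pole at the cusp bounded.

\begin{prop}\label{prop:pole}
Every exponent of $q$ in the form $\widetilde\theta_N^+(\tau;\nu)$ constructed in Section~\ref{sec:proof} is at least $-\frac12$.
\end{prop}

\begin{proof}
Substituting $-z$ for $z$ in \eqref{eq:F} gives $F_{-h}=(-1)^\nu F_h$, so we may assume that $-N\le h\le0$. Put $\sigma:=-h/2N\in[0,\frac12]$, and give the monomial $q^a\zeta^b$ the degree $a+b\sigma$. By \eqref{eq:products}, the monomials of $1/t_j(z)$ have degree at least $0$, and those of $t_1(2z)^\nu/t_1(z)^2$ have degree at least $(1-\nu)\sigma$.

For $j\ge2$, the triple product identity writes $t_j(rz)$ as a series $\sum_n\pm q^{n^2/2}\zeta^{rn}$, with $n$ running over $\Zb$ or $\frac12+\Zb$, divided by a $q$-series of order $0$ or $\frac18$. Its monomials therefore have degree at least $-\frac18-\frac12r^2\sigma^2$. Since $\sum r_i^2=2N+3-4\nu$, every monomial $q^a\zeta^h$ of $\varphi_{N,\nu}$ satisfies
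\[
a-\frac{h^2}{4N} = a+h\sigma+N\sigma^2 \ge -\frac12+(1-\nu)\sigma+\Big(2\nu-\frac32\Big)\sigma^2 \ge -\frac12. \qedhere
\]
\end{proof}

\end{document}
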